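# Vote Elicitation: Simpler Proofs of Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract**

An elicitor collecting votes would like to stop as soon as the winner is certain. Conitzer and Sandholm showed that under the Single Transferable Vote protocol, deciding whether it must continue is $\mathcal{NP}$-complete, even with a single vote missing. Their proof rests on the manipulation theorem of Bartholdi and Orlin. We replace both arguments with one short reduction from satisfiability, which works however ties are broken. We also derive their four hardness results on choosing which votes to elicit from one observation about independent sets. For Borda this removes nearly all of the calculation, and the argument for Copeland and Maximin applies to every Condorcet-consistent protocol.

## 1 Introduction

The winner of an election is often fixed before every agent has voted. An elicitor that exploits this saves effort and communication, but it faces two computational obstacles (Conitzer & Sandholm 2002). The first, our main subject, is that under Single Transferable Vote (STV) it is hard to tell whether one outstanding vote can still matter. The second is that under Approval, Borda, Copeland and Maximin it is hard to pick a small set of votes that settles the election, even if all the votes are predicted correctly.[^1]

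The existing proof of the STV theorem has two stages. The first reduces 3-COVER to the problem of making a given candidate win with one vote (Bartholdi & Orlin 1991). Besides the two contenders, it uses five candidates per set, one per element, and one that counts the chosen sets, with a dozen or more kinds of votes. The second stage turns making one candidate win into making another lose (Conitzer & Sandholm 2002). Later expositions and adaptations follow the design of the first stage (Menton & Singh 2011; Dey, Misra, & Narahari 2014; Han, Marian, & Xia 2023). Satisfiability has been used for neighboring STV problems, in which one chooses how ties are broken (Boehmer, Bredereck, & Peters 2022) or which votes are changed (Hillebrand *et al.* 2026).[^2]

Our reduction borrows two ideas. From Bartholdi and Orlin we take the mechanism that lets one vote make many choices: it settles a sequence of ties between auxiliary candidates, at increasing score levels. From reductions for Plurality control (Bartholdi, Tovey, & Trick 1992; Hemaspaandra, Hemaspaandra, & Rothe 2007) we take the idea of writing a constraint as a *vote*, which reaches a contender when all the candidates listed above it are absent. Combining them removes the element candidates, the counting candidate, the "garbage collector" candidates, and the second stage. It also makes it unnecessary to trace the election under an arbitrary missing vote, because a satisfying assignment can be read off from a single round.

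In Sections 2 and 3 we give the definitions. In Section 4 we prove the STV theorem, and obtain the theorem of Bartholdi and Orlin as a by-product. In Section 5 we treat the other four protocols. The only results we assume are the $\mathcal{NP}$-completeness of SAT and of INDEPENDENT-SET (Cook 1971; Karp 1972).

## 2 Voting protocols

Votes are unweighted. Except in Approval, a vote ranks all $m$ candidates. We list it from the top down, and a set in the list stands for its members, in any order unless one is specified.

- *STV.* In each round, every vote is *held* by its highest remaining candidate, and a candidate holding the fewest votes drops out. The one left at the end wins.
- *Approval.* A vote names a set of candidates and gives each of them a point.
- *Borda.* A vote gives $m-j$ points to the candidate in position $j$.
- *Copeland.* One candidate *beats* another if a majority of the votes rank it higher. A candidate's points are the number of rivals it beats minus the number that beat it.
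- *Maximin.* A candidate's points are the minimum, over its rivals, of the number of votes ranking it above that rival.

In STV, ties may be broken by any polynomial-time rule. In the other four protocols the highest total wins, and, as in (Conitzer & Sandholm 2002), a possible tie for first place leaves the election undecided.[^3]

A protocol is *Condorcet-consistent* if a candidate that beats every rival is always the sole winner. Both Copeland and Maximin have this property.

## 3 Definition of the elicitation problems

Both problems are due to Conitzer and Sandholm.

**Definition 1 (ELICITATION-NOT-DONE)** *An instance consists of a collection $S$ of known votes, a number $t$ of missing votes, and a candidate $h$. The question is whether some choice of the missing votes keeps $h$ from winning.*

**Definition 2 (EFFECTIVE-ELICITATION)** *An instance consists of the collection $S$ of all votes and a number $k$. The question is whether some $k$ or fewer of them* decide *the election, meaning that the winner stays the same however the others are recast.*

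The first problem is in $\mathcal{NP}$ because the missing votes are a certificate.[^4] The second is in $\mathcal{NP}$ for the four point-based protocols. To check that a subset secures a win for $w$, take each rival $c$ in turn and recast all other votes with $c$ first and $w$ last (in Approval, approving only $c$). This simultaneously maximizes the points of $c$ and minimizes those of $w$. It remains to prove hardness.

## 4 Hardness of knowing when to stop

**Definition 3 (SAT)** *An instance consists of variables $x_1,\dots,x_q$ and $r\ge 1$ clauses, each a nonempty set of literals. The question is whether some truth assignment makes a literal of every clause true.*

In our election, $h$ starts level with a rival $z$. The literals are candidates, and those that survive are the true ones. A clause that loses all its literals hands $h$ two votes, which is more than the missing vote can offset.

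**Theorem 1** *ELICITATION-NOT-DONE is $\mathcal{NP}$-complete under STV, and remains so when restricted to $t=1$.*

**Proof**: Given a SAT instance, let
$$d=2r+1,\qquad s_i=2d(q+i),\qquad T=4s_1=8d(q+1).$$
The candidates are $h$, $z$, every literal $\ell$, and a *helper* $\ell'$ for every literal. We write $\bar\ell$ for the negation of $\ell$. The two literals of $x_i$ and their helpers form *block* $i$. The $O(q^2r)$ known votes begin as follows, and continue arbitrarily.

| Copies | Vote | Included for |
|---|---|---|
| $T$ | $(h,z)$ | |
| $T$ | $(z,h)$ | |
| $2$ | $(K,h,z)$ | each clause $K$ |
| $s_i+1$ | $(\ell,\bar\ell,h,z)$ | each $i$ and $\ell\in\{x_i,\bar x_i\}$ |
| $s_i-d$ | $(\ell',\ell,\bar\ell,h,z)$ | each $i$ and $\ell\in\{x_i,\bar x_i\}$ |
| $d$ | $(\ell',\bar\ell',\ell,\bar\ell,h,z)$ | each $i$ and $\ell\in\{x_i,\bar x_i\}$ |

The last three rows give block $i$ a total of $4s_i+2>T$ votes of its own. While $h$ or $z$ remains, the only other votes it can hold are the $2r$ clause votes and the missing vote. Since $4s_i+2+d\le 16dq+2+d<2T$,
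$$\text{while $h$ or $z$ remains, each block holds fewer than $2T$ votes in total.}\tag{1}$$
Once one of $h$ and $z$ drops out, the other holds at least $2T$ votes, so by (1) it goes on to win. We must therefore show that $h$ can be made to drop out before $z$ exactly when the instance is satisfiable.

*Suppose that $h$ drops out before $z$.* Consider the round in which it does. Every remaining candidate holds at least as many votes as $h$, hence at least $T$. By (1), no block has two remaining members, so some assignment makes all the remaining literals true. Moreover, $z$ holds at most $T+1$ votes, so $h$ does too. Thus $h$ does not hold the two votes of any clause. Every clause therefore contains a remaining literal, and the assignment satisfies it.

*Suppose that the instance is satisfiable.* Let $\ell_i$ be the true literal of $x_i$ in a satisfying assignment, and cast the missing vote as $(\bar\ell_1',\dots,\bar\ell_q',z,\dots)$. We claim that blocks $1,\dots,q$ shrink in turn to $\ell_1,\dots,\ell_q$, taking three rounds each.

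Assume this has happened for the blocks before $i$, and write $\ell=\ell_i$ and $s=s_i$. The missing vote is now held by $\bar\ell'$. Each earlier survivor holds all of its block's own votes, so these survivors, $h$ and $z$ each hold at least $T>s+2d$. Each member of a later block holds at least $s_{i+1}=s+2d$. So every candidate outside block $i$ holds at least $s+2d$ votes. Inside the block, the next three rounds have these scores.

| Round | $\ell'$ | $\bar\ell$ | $\bar\ell'$ | $\ell$ |
|---|---|---|---|---|
| first | $s$ | $\ge s+1$ | $s+1$ | $\ge s+1$ |
| second | out | $\le s+d$ | $s+d+1$ | $\ge s+2d$ |
| third | out | out | $s+d+1$ | $\ge s+2d$ |

Indeed, when $\ell'$ drops out, it passes $d$ votes to $\bar\ell'$ and $s-d\ge 2d$ votes to $\ell$. Then $\bar\ell$ still holds only its $s+1$ votes $(\bar\ell,\ell,h,z)$ and at most $2r=d-1$ clause votes, and none of these can pass to a helper. As $d>1$, the leftmost score in each row is the unique lowest in the election. This proves the claim.

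Now only $h,z,\ell_1,\dots,\ell_q$ remain. Every clause contains some $\ell_i$, so $h$ holds exactly $T$ votes. The missing vote has reached $z$, which holds $T+1$, and each $\ell_i$ holds more than $T$. Hence $h$ drops out. ∎

Neither direction depends on how ties are broken. Since $z$ wins exactly when $h$ does not, we have also proved the manipulation theorem of (Bartholdi & Orlin 1991), in the form that the original proof of Theorem 1 assumes.

**Corollary 1** *Under STV, it is $\mathcal{NP}$-complete to decide whether one missing vote can make a given candidate win, even if some known vote ranks that candidate first.*

## 5 Hardness of choosing the votes to elicit

As in (Conitzer & Sandholm 2002), votes will represent sets and candidates will represent their elements. The calculations become shorter when the solution is encoded in the votes that are *skipped*.

**Definition 4 (INDEPENDENT-SET)** *An instance consists of a graph with $n$ vertices and edge set $E$, and a number $t\ge 2$. The question is whether there are $t$ pairwise nonadjacent vertices.*

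Adding a vertex adjacent to all others does not change the answer. So we may assume that $n\ge 3t+2$ and that no vertex is isolated. Let $E_v$ be the set of edges at vertex $v$.

In each reduction, the candidates include the edges and a candidate $w$, which is the sole winner of $S$. There is one *vertex vote* for each $v$, which we say *covers* the edges in $E_v$. There are also some *extra votes*, which cover all edges. We set $k=|S|-t$. Call a set $X$ of $t$ votes *skippable* if $w$ is the sole winner however $X$ is recast. Any superset of a deciding set also decides the election, so the question is whether a skippable set exists.

Call $X$ *sparse* if no edge is covered by two of its votes. An extra vote shares an edge with every other vote, so the sparse sets of $t$ votes are exactly the independent sets of $t$ vertices. It therefore suffices to construct votes for which *skippable and sparse mean the same*.

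**Theorem 2** *EFFECTIVE-ELICITATION is $\mathcal{NP}$-complete under Approval.*

**Proof**: Use $t$ extra votes. Each vote approves $w$ and the edges that it does not cover. The lead of $w$ over an edge is then the number of votes covering that edge, which in $S$ is $t+2$. A set $X$ is skippable exactly when every lead in $S-X$ exceeds $t$, that is, when $X$ is sparse. ∎

For Borda we insert dummy candidates between the approved and the disapproved ones. The device of listing dummies in two opposite orders comes from the original proof.

**Theorem 3** *EFFECTIVE-ELICITATION is $\mathcal{NP}$-complete under Borda.*

**Proof**: Add a set $B$ of $L=(n+t)|E|+1$ dummies. The vote of $v$ is $(E-E_v,w,B,E_v)$, and there are $t$ extra votes $(w,B,E)$. Half of the $n+t$ votes, rounded down, list $B$ in one order, and the rest list it in reverse. First and last place differ by $M=L+|E|$ points. So $X$ is skippable exactly when, in $S-X$, the lead of $w$ over every rival exceeds $tM$. By the choice of $L$,
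$$(t+1)L-n|E|>tM.\tag{2}$$

Every vote ranks $w$ above every dummy. Each order of $B$ occurs at least $2t+1$ times, so $S-X$ contains $t+1$ disjoint pairs of votes with opposite orders. Each pair puts $w$ ahead of each dummy by $L+1$ points. By (2), the lead over every dummy exceeds $tM$.

A vote covering an edge $e$ contributes between $L$ and $M$ to the lead of $w$ over $e$. Each of the $n-2$ other votes contributes between $-|E|$ and $0$. So by (2), the lead exceeds $tM$ exactly when at least $t+1$ of the $t+2$ votes covering $e$ are counted. Hence $w$ is the sole winner of $S$, and $X$ is skippable exactly when it is sparse. ∎

The original paper omits its proofs for Copeland and Maximin. One argument handles both.

**Theorem 4** *EFFECTIVE-ELICITATION is $\mathcal{NP}$-hard under every Condorcet-consistent protocol. In particular, it is $\mathcal{NP}$-complete under Copeland and under Maximin.*

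**Proof**: Fix an order of the edges. The vote of $v$ is $(E-E_v,w,E_v)$, with each set listed in that order. There are $n-1$ extra votes $(w,E)$, with $E$ listed in reverse. Out of these $2n-1$ votes, $n$ make a majority.

The votes ranking $w$ above an edge are the $n+1$ that cover it, so $w$ is the sole winner of $S$. If $X$ is sparse, at least $n$ of these lie outside $X$ for every edge, so $X$ is skippable.

If $X$ is not sparse, let $e$ be the first edge covered by two votes of $X$. Recast all of $X$ with $e$ on top. Those two votes, together with the $n-2$ votes not covering $e$, make $e$ beat $w$ and every later edge. If there is an earlier edge, the two votes do not both cover it, so one of them is a vertex vote. That vote and the $n-1$ extra votes make $e$ beat every earlier edge. Thus $e$ wins, and $X$ is not skippable. ∎

## 6 Conclusion and future research

We proved all the hardness theorems of (Conitzer & Sandholm 2002) directly from SAT and INDEPENDENT-SET. For STV, one election with six kinds of votes replaces two successive reductions. Its analysis needs one bound on the votes a block can hold and one table of three rounds. For the other protocols, the sets of votes that can safely be skipped are the independent sets of a given size in a graph.

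Our STV votes use only a bounded number of top positions when the clauses have bounded length. A natural next question is how short the known votes can be made while a single missing vote remains hard to assess.

[^1]: That paper also studies the strategic effects of elicitation. Those results are independent of its hardness theorems, and we do not revisit them.

[^2]: The latter paper proves that the margin of victory is hard to approximate, starting from a bounded-occurrence form of 3SAT and assuming a fixed tie-breaking order. We have not examined the details of its construction, and claim no priority for any features it shares with ours.

[^3]: The proofs in Section 5 also work if ties are broken by a fixed priority order: give $w$ the lowest priority.

[^4]: If $t$ is written in binary, list instead how many missing votes each remaining candidate holds in each round. Such a list is realizable exactly when each round's entries sum to $t$ and no candidate's entry decreases while it remains.
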